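\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\HKh}{\mathit{HKh}}
\newcommand{\Kh}{\mathit{Kh}}
\newcommand{\tb}{\mathit{tb}}
\newcommand{\mindeg}{\operatorname{min-deg}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[The Khovanov bound by counting leftmost points]{The Khovanov bound on the Thurston--Bennequin number by counting leftmost points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ng's bound on the Thurston--Bennequin number from integral Khovanov homology. It uses one filtration of the Khovanov complex of a front and the fact that every circle has a leftmost point. We also shorten the proof that the bound is attained by alternating links.
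\end{abstract}

\maketitle

\section{Introduction}

A link in $\R^3$ is \emph{Legendrian} if the form $dz-y\,dx$ vanishes along it. The kernel of this form frames the link, and for an oriented link the framing is recorded by an integer, the \emph{Thurston--Bennequin number} $\tb$. Bennequin \cite{Ben} showed that the Legendrian representatives of a link type $K$ have a largest Thurston--Bennequin number, written $\overline{\tb}(K)$. Many link invariants are now known to bound it from above; see \cite{NgSkein} for a list.

One of the most effective bounds comes from Khovanov homology \cite{Kh}. Write $\HKh^{i,j}(K)$ for the integral Khovanov homology of an oriented link $K$ in quantum degree $i$ and homological degree $j$, and $\Kh_K(q,t)$ for its Poincar\'e polynomial over $\mathbb{Q}$.

\begin{theorem}[Ng \cite{Ng}]\label{thm:strong}
Every oriented link $K$ satisfies
\[
\overline{\tb}(K)\le\min\{\,i-j \mid \HKh^{i,j}(K)\neq0\,\}.
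\]
\end{theorem}

Forgetting torsion gives a weaker form.

\begin{corollary}\label{cor:weak}
$\overline{\tb}(K)\le\mindeg_q\Kh_K(q,t/q)$.
\end{corollary}

We know of three proofs of Theorem~\ref{thm:strong}.
\begin{itemize}
\item The original proof \cite{Ng} is an induction on fronts, using the skein exact sequence at the rightmost crossing. One resolution of that crossing has two cusps too many. If the crossing is a kink, invariance under the first Reidemeister move is used instead. Otherwise an extremal argument locates a zigzag, and the front is isotoped so that the zigzag can be removed.
\item Wu \cite{Wu} passes to the spanning tree model of Khovanov homology. He estimates the degrees of its generators by an induction that includes the same zigzag argument.
\item A later proof by Ng \cite{NgSkein} treats several bounds together. It rests on Rutherford's procedure \cite{Ru} for simplifying fronts by skein moves, Legendrian isotopy and destabilization.
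\end{itemize}

In all three, the difficulty lies in changing a front so as to get rid of cusps. The proof given here never simplifies the front and needs no lemma about zigzags or Reidemeister moves. A generator of the Khovanov complex is a collection of signed circles, and the theorem amounts to bounding the contribution of negative circles by the number of left cusps of the front. The leftmost point of a circle is either such a cusp or a resolved crossing. We show that the generators having a negative circle of the second kind lie in acyclic pieces of a filtration. The remaining generators satisfy the bound by the pigeonhole principle.

The cancellation that we use, in which a negative circle is split off, is the familiar one behind invariance under the first Reidemeister move \cite{Kh} and Bar-Natan's scanning algorithm \cite{BN}. Kelom\"aki has organized cancellations of this sort into lexicographic Morse matchings (see \cite[Section~7]{KS}). Droz and Wagner \cite{DW} cancel generators by means of a different filtration, defined by winding numbers. Ordering the crossings of a front by $x$-coordinate goes back to \cite{Ng,Wu}. Our contribution is to combine such a cancellation with the count of leftmost points, which takes the place of the geometric step in the earlier proofs.

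We also give a short proof of the other general result of \cite{Ng}.

\begin{theorem}[Ng \cite{Ng}]\label{thm:alt}
For an alternating link $K$, equality holds in Theorem~\ref{thm:strong} and Corollary~\ref{cor:weak}. If $K$ is also nonsplit, then
\[
\overline{\tb}(K)=\mindeg V_K+\sigma(K)/2-1,
\]
where $V_K$ is the Jones polynomial and $\sigma$ is the signature, normalized to be $2$ on the right-handed trefoil.
\end{theorem}

Section~\ref{sec:bound} contains the whole proof of Theorem~\ref{thm:strong}. Theorem~\ref{thm:alt} is proved in Section~\ref{sec:alt}, and Section~\ref{sec:comp} writes out the filtration for the trefoil.

\section{The Khovanov bound}\label{sec:bound}

We begin with the standard definitions. The \emph{front} $F$ of a generic Legendrian link is its image in the $xz$ plane. It has no vertical tangents, and its singularities are cusps and transverse crossings, all with different $x$-coordinates. The local minima of $x$ along $F$ are its \emph{left cusps}; let $c(F)$ be their number. With the strand of smaller slope on top at each crossing, $F$ is a diagram of the link. If it has $n_+$ positive and $n_-$ negative crossings and writhe $w(F)=n_+-n_-$, then
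\[
\tb(F)=w(F)-c(F).
\]

The \emph{$0$-resolution} of a crossing joins its two upper ends, and its two lower ends, by arcs without cusps. The \emph{$1$-resolution} joins the two left ends by a right cusp and the two right ends by a left cusp:
\[
\times\quad\longmapsto\quad \asymp\ \ \text{($0$-resolution)},\qquad \succ\,\prec\ \ \text{($1$-resolution)}.
\]
We resolve within neighborhoods of the crossings so small that the left-to-right order of the singularities is unaffected. A \emph{state} is a resolution of all the crossings together with a sign on each resulting circle. Its \emph{degree} $p$ is the number of positive circles minus the number of negative circles.

The Khovanov complex $C$ of $F$ is the free abelian group on the states \cite{Kh,Vi}. The differential $dS$ is a signed sum over the $0$-resolved crossings of $S$. The summand for a crossing $v$ changes $v$ to its $1$-resolution, keeps the signs of the circles that avoid $v$, and treats the others by the rules
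\begin{align*}
\text{merge:}&\quad (+,+)\mapsto(+),\qquad (+,-),\,(-,+)\mapsto(-),\qquad (-,-)\mapsto0;\\
\text{split:}&\quad (+)\mapsto(+,-)+(-,+),\qquad (-)\mapsto(-,-).
\end{align*}
Thus $d$ lowers $p$ by one. Note that \emph{a split has exactly one term in which a specified new circle is negative, and in that term the other new circle has the sign of the old one}.

A state with $r$ crossings $1$-resolved has $j=r-n_-$ and $i=p+r+n_+-2n_-$, so that $i-j=p+w(F)$. Theorem~\ref{thm:strong} is therefore a restatement of the following.

\begin{proposition}\label{prop:vanish}
The homology of $C$ is zero in degrees $p<-c(F)$.
\end{proposition}

The \emph{root} of a circle in a state is its leftmost point. This is either a left cusp of $F$ or the left cusp at a $1$-resolved crossing. Call a crossing \emph{idle} in a state if it is the root of a negative circle. Give each crossing a \emph{digit}: $1$ if it is $1$-resolved and not idle, and $0$ otherwise. If the digits of a state $S$ are $\epsilon_0,\epsilon_1,\dots$ from left to right, put
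\[
N(S)=\sum_l 2^l\epsilon_l .
\]

\begin{lemma}\label{lem:digits}
Let $T$ be a term of $dS$, obtained by changing the crossing $v$. Then $N(T)=N(S)$ if $v$ is idle in $T$, and $N(T)>N(S)$ if it is not.
\end{lemma}

\begin{proof}
A circle rooted to the right of $v$ avoids $v$, so it belongs to both states, with the same sign. Hence $S$ and $T$ have the same digits to the right of $v$. If $v$ is not idle in $T$, its digit goes from $0$ to $1$, and so $N(T)>N(S)$.

If $v$ is idle in $T$, its digit stays $0$. The negative circle rooted at $v$ cannot contain the right cusp at $v$, which lies further left, so it has been split off from a circle of $S$. The other new circle has the sign of the old one. It also has the same root, since that root lies to the left of $v$. So no digit changes.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:vanish}]
By Lemma~\ref{lem:digits}, the states with $N\ge n$ span a subcomplex $C_n$. This is a finite filtration of $C$, so it suffices to prove the claim for each quotient $G_n=C_n/C_{n+1}$. A basis of $G_n$ is given by the states with $N=n$, all of which have the same digits.

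Suppose that no state of $G_n$ has an idle crossing. Then the negative circles of any such state are rooted at distinct left cusps of $F$. There are at most $c(F)$ of them, so $G_n$ itself is zero in degrees $p<-c(F)$.

Otherwise, let $v$ be the rightmost crossing that is idle in some state of $G_n$, and let $\gamma$ be the circle rooted at $v$ in that state. To the right of $v$, each state of $G_n$ is resolved according to its digits, so all of them are resolved alike there. Consequently, if $S\in G_n$ is $0$-resolved at $v$, then changing $v$ splits off the circle $\gamma$. By Lemma~\ref{lem:digits}, the only resulting term that survives in $G_n$ is the one, $S'$, in which $\gamma$ is negative.

Conversely, if $T\in G_n$ is $1$-resolved at $v$, then $v$ is idle in $T$, because the digit at $v$ is $0$. So $T=S'$ for exactly one state $S$: merge $\gamma$ with its neighbor at $v$ and keep the neighbor's sign. This $S$ lies in $G_n$ by Lemma~\ref{lem:digits}. Thus the component $S\mapsto\pm S'$ of the differential is an isomorphism from the part of $G_n$ that is $0$-resolved at $v$ to the subcomplex that is $1$-resolved at $v$. So $G_n$ is the mapping cone of an isomorphism, and is acyclic.
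\end{proof}

This proves Theorem~\ref{thm:strong}. The argument works with any coefficients, and it uses the matrix entries of $d$ only up to sign. It therefore applies unchanged to odd Khovanov homology \cite{ORS}, for which the bound appears in \cite{Sh}.

Ng's criterion for equality can also be read directly from the complex, by an argument that is standard for adequate diagrams.

\begin{proposition}[\cite{Ng}]\label{prop:sharp}
Suppose that $0$-resolving every crossing of $F$ gives $c(F)$ circles, and that the two arcs at each crossing lie on different circles. Then $\tb(F)$ equals the upper bounds in Theorem~\ref{thm:strong} and Corollary~\ref{cor:weak}.
\end{proposition}

\begin{proof}
Make all of these circles negative. The resulting state has degree $-c(F)$. It is a cycle, since changing any crossing merges two negative circles. No nonzero multiple of it is a boundary, since it has no $1$-resolved crossing. So the rational homology is nonzero where $i-j=\tb(F)$, and both upper bounds are at most $\tb(F)$.
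\end{proof}

\section{Alternating links}\label{sec:alt}

To apply Proposition~\ref{prop:sharp} to an alternating link, we follow \cite{Ng} and build a front from a special drawing of its checkerboard graph. Graphs may have parallel edges.

\begin{definition}
A \emph{Mondrian diagram} of a graph $G\subset S^2$ draws the vertices as disjoint horizontal segments and the edges as disjoint vertical segments. Each edge must meet only its two vertices, at its endpoints, and the cyclic order of the edges around each vertex must be that of $G$.
\end{definition}

\begin{proposition}\label{prop:mondrian}
Every connected loopless graph in $S^2$ has a Mondrian diagram.
\end{proposition}

This is essentially \cite[Proposition~11]{Ng}. In graph theory such drawings are called visibility representations \cite{RT,TT}, and K\'alm\'an \cite{Ka} has used them to extend the equality in Theorem~\ref{thm:alt} to $+$adequate links. We first deduce the theorem and then prove the proposition by a short induction.

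\begin{proof}[Proof of Theorem~\ref{thm:alt}]
Take a reduced alternating diagram $D$ of $K$. We may assume that $D$ is connected, since fronts for its pieces can be placed side by side. Color the regions of $D\subset S^2$ as a checkerboard, so that the $s$ circles obtained by $0$-resolving every crossing bound the black regions. Let $G$ have a vertex for each black region and an edge for each crossing. It is connected, and it has no loops because $D$ is reduced.

In a Mondrian diagram of $G$, thicken each horizontal segment to a closed front with two cusps. Along each vertical segment, pull the two facing arcs together and join them in a crossing. This gives a front $F$ with $c(F)=s$, whose $0$-resolution consists of the $s$ thickened segments. It has the same checkerboard graph and the same type of crossing as $D$, so it is a diagram of $K$ with the same writhe. Since $G$ has no loops, Proposition~\ref{prop:sharp} applies. Both bounds are therefore attained, and $\overline{\tb}(K)=n_+-n_--s$.

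For a connected reduced alternating diagram, formulas of Kauffman \cite{Kau} and Traczyk \cite{Tr} give, respectively,
\[
\mindeg V_K=\tfrac12(n_+-2n_--s+1),\qquad \sigma(K)=n_+-s+1 .
\]
Hence $\mindeg V_K+\sigma(K)/2-1=n_+-n_--s$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mondrian}]
Fix a vertex $b$ and list its edges $e_1,\dots,e_k$ clockwise, starting anywhere. We show that $G$ can be drawn with $b$ below all other vertices and with $e_1,\dots,e_k$ in order from left to right. We induct on the number of edges, the case of no edges being trivial.

Suppose that some $e_i$, with other endpoint $u$, has no parallel edge. Then $G/e_i$ is loopless. Draw it with the merged vertex at the bottom, so that the remaining edges of $u$ lie between $e_1,\dots,e_{i-1}$ and $e_{i+1},\dots,e_k$. In that gap, just above the bottom, insert a horizontal segment for $u$ that meets exactly these edges. Erase their parts below it, and join it to the bottom by a new vertical segment $e_i$.

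Otherwise, choose parallel edges $e_i,e_j$ with $j-i>0$ least, and let $u$ be their other endpoint. They bound a disk $B$ containing $e_{i+1},\dots,e_{j-1}$. If $j>i+1$, then $e_{i+1}$ ends inside $B$ by minimality. An edge parallel to it then also lies in $B$, contradicting minimality. So $j=i+1$, and the part of $G$ inside $B$ forms with $u$ a connected graph $H$, attached to the rest of $G$ only at $u$. Draw $G$ without $e_j$ and the inside of $B$, and restore $e_j$ as a close copy of $e_i$. Next draw $H$ with $u$ at the bottom, listing the edges at $u$ clockwise through $B$. Rotate this drawing by $180^\circ$, shrink it, and hang it from $u$ between $e_i$ and $e_j$.
\end{proof}

\section{Computations}\label{sec:comp}

We illustrate the filtration on the usual front of the right-handed trefoil. It has two left cusps, two right cusps, and three positive crossings between its middle two strands, so $\tb=3-2=1$. We write resolutions and digits from left to right.

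The resolution $000$ has two circles, rooted at the two left cusps. Every other resolution has one outer circle, and one inner circle rooted at each $1$-resolved crossing except the last. The $30$ states are distributed as follows.
\[
\begin{array}{c|c|l|c|l}
n&\text{digits}&\text{resolutions in }G_n&\text{states}&\text{degrees of }H(G_n)\\ \hline
0&000&000&4&-2,\ 0,\ 0,\ 2\\
1&100&100&2&-1,\ 1\\
2&010&010,\ 110&4&\text{acyclic}\\
3&110&110&2&0,\ 2\\
4&001&001,\ 101,\ 011,\ 111&8&\text{acyclic}\\
5&101&101,\ 111&4&\text{acyclic}\\
6&011&011,\ 111&4&\text{acyclic}\\
7&111&111&2&1,\ 3
\end{array}
\]
Only one state has degree less than $-c(F)=-2$, namely $111$ with three negative circles. It lies in $G_4$, where it cancels against $101$ with two negative circles. The state of degree $-2$ in $G_0$ is the cycle of Proposition~\ref{prop:sharp}, and it shows that $\overline{\tb}=1$.

\end{document}
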